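\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{result}{Result}

\begin{document}

\title{Entangled-state cycles from arbitrary initial states:\\ a classification of cascaded systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two $d$-level systems are coupled by a one-way optical link of transmission $\epsilon$, and the scattered photons are counted. We determine which such pairs are driven to maximal entanglement from every initial state. Two transverse-field Ising chains of $m$ spins, each radiating through an end spin, reach $m$ ebits exponentially fast for every $\epsilon>0$. No feedback or postselection is used, and the parameters of the chains need not match. Conversely, apart from finitely many values of $\epsilon$, these chains and one extra family of single qubits are the only solutions. In particular, $d$ must be a power of two. If the photons lost from the link go unrecorded, conditional entanglement persists at every transmission, and it tends to the maximum as the loss vanishes.
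\end{abstract}

\maketitle

\section{Introduction}

Entanglement between distant systems is the basic resource of a quantum network. The light that distributes it also couples the systems to an environment, and the entanglement available then depends on what is read from that environment. Nha and Carmichael \cite{Nha} made this dependence quantitative by evaluating entanglement along quantum trajectories.

Gu, Parkins, and Carmichael \cite{Gu} applied the idea to the cascaded qubits of Ref.~\cite{Clark}. At a resonance of the driving, they found that a trajectory either settles into a dark Bell state or switches forever between two Bell states, in an \textit{entangled-state cycle}. The effect has three limitations. It needs a suitable initial state, since products of $\sigma^x$ eigenstates never become entangled. It yields one ebit. Also, if the link loses photons that are not counted, the cycle reduces to a separable mixture.

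Cycles were later found for collective spins \cite{Chia,Groiseau}. Monitoring has also been shown to herald or sustain Bell states of two qubits in a waveguide \cite{Zhang,Zhan}, and to protect entanglement that is already present \cite{Carvalho}. Without monitoring there is a general obstruction. Pocklington and Clerk \cite{PC1} proved that a maximally entangled pure steady state cannot be approached when the jump operators are sums of local terms. They circumvented this for two matched spin chains by using two collective jump operators and switching a phase after every jump \cite{PC2}. Yao and Clerk \cite{Yao} instead interleave dissipation with gates on additional qubits.

In this paper we ask when photon counting alone, with one link and fixed parameters, produces maximal entanglement from \textit{every} initial state. We allow any finite dimension, any local Hamiltonians, and any coupling operators. The answer is that each node must be a transverse-field Ising chain, and that any two such chains of equal length will do. The model of Ref.~\cite{Gu} is a degenerate limit of the one-spin case. Arbitrary nonzero detunings of its two qubits remove the dependence on the initial state and the fragility to loss, while longer chains give arbitrarily many ebits.

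Two known ideas enter the proof of sufficiency. The first is the structure of chirally symmetric monitored fermions, where unitaries act within two sublattices and measurements connect them \cite{Pan,Xiao}. For qubits its counterpart is reality in the magic basis \cite{Hill}. The second is that trajectories purify, exponentially fast, when there are no dark subspaces \cite{Maassen,Benoist,Bompais}. What is added here is the proof that one boundary channel leaves no dark subspace for any choice of chain parameters, the consequences for entanglement, and the converse.

The model is set out in Sec.~\ref{sec:model} and its trajectories in Sec.~\ref{sec:traj}. Section~\ref{sec:cycles} proves convergence to maximal entanglement and treats unrecorded loss. Section~\ref{sec:converse} proves the converse, and Sec.~\ref{sec:disc} discusses the results.

\section{The Cascaded System}
\label{sec:model}

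\subsection{Physical Configuration}

Node $\nu=1,2$ has dimension $d\ge2$, Hamiltonian $H_\nu$, and coupling operator $R_\nu$. A fraction $\epsilon=s^2$ of the output of node 1 drives node 2, with $0<s\le1$. As in Ref.~\cite{Gu}, Detector 1 counts the output of node 2 and Detector 2 counts the photons lost from the link. The jump operators are
\begin{equation}
C_1=\sqrt2\,(sR_1-R_2),\quad C_2=\sqrt{2(1-\epsilon)}\,R_1 .
\end{equation}
Between jumps the state evolves under $e^{tG}$, where $G=-iH_{\rm eff}$ is given by
\begin{equation}
G=-i(H_1+H_2)-R_1^\dag R_1-R_2^\dag R_2+2sR_2^\dag R_1 .
\label{eq:G}
\end{equation}
The resonant model of Ref.~\cite{Gu} has $R_\nu=\sigma^x$ and $H_\nu=0$.

\subsection{Ising Pairs}

The dynamics is essentially unchanged by local changes of basis, by constants in $H_\nu$, and by a common phase of $R_1$ and $R_2$. We call the nodes an \textit{Ising pair} if $d=2^m$ and, up to these changes,
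\begin{subequations}
\label{eq:ising}
\begin{align}
H_\nu&=\sum_{j=1}^m\Delta_{\nu j}\sigma^z_j+\sum_{j=1}^{m-1}\Lambda_{\nu j}\sigma^x_j\sigma^x_{j+1}+\Omega_\nu\sigma^x_m,\\
R_\nu&=g_\nu\sigma^x_1+i\alpha_\nu .
\end{align}
\end{subequations}
All parameters are real. The $g_\nu$, $\Delta_{\nu j}$, and $\Lambda_{\nu j}$ are nonzero, and $\Omega_\nu$ is arbitrary. The offset $\alpha_\nu$ is arbitrary if $m=1$ and zero if $m>1$. No relation between the two nodes is assumed. Conjugating with $\prod_j\sigma^z_j$ if necessary, we take $g_\nu>0$.

On each node introduce the anticommuting Hermitian unitaries
\begin{align}
\gamma_{2j-1}&=\sigma^z_1\cdots\sigma^z_{j-1}\sigma^x_j,\qquad
\gamma_{2j}=\sigma^z_1\cdots\sigma^z_{j-1}\sigma^y_j,\nonumber\\
\gamma_{2m+1}&=\sigma^z_1\cdots\sigma^z_m .
\label{eq:JW}
\end{align}
Then $R_\nu=g_\nu\gamma_1+i\alpha_\nu$ and
\begin{equation}
H_\nu=\sum_{j=1}^{2m}J_{\nu j}\,i\gamma_j\gamma_{j+1},\qquad J_{\nu j}\neq0\ \text{ for }j<2m.
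\label{eq:chain}
\end{equation}
Repeated commutators of $\gamma_1$ with $H_\nu$ produce $\gamma_2,\dots,\gamma_{2m}$. Hence the operators
\begin{equation}
\gamma^{(\nu)}(t)=e^{iH_\nu t}\gamma_1e^{-iH_\nu t},\qquad t\ge0,
\label{eq:gt}
\end{equation}
generate all $d\times d$ matrices.

We shall use the two-node operators
\begin{align}
S_j&=\gamma_j\otimes\gamma_j,\qquad P_j^\pm=(1\pm S_j)/2,\nonumber\\
B_j&=J_{1j}\,i\gamma_j\gamma_{j+1}\otimes1+1\otimes J_{2j}\,i\gamma_j\gamma_{j+1}.
\end{align}
The $S_j$ commute with each other. The bond $B_j$ anticommutes with $S_j$ and $S_{j+1}$, commutes with the other $S_l$, and satisfies
\begin{equation}
B_j^2=J_{1j}^2+J_{2j}^2-2J_{1j}J_{2j}S_jS_{j+1}.
\label{eq:Bsq}
\end{equation}
Equation (\ref{eq:G}) becomes
\begin{equation}
G=c+\chi S_1-iH,\qquad H=\sum_{j=1}^{2m}B_j,
\label{eq:Gising}
\end{equation}
with $c$ real and $\chi=2sg_1g_2$. For $m=1$ the offsets $\alpha_\nu$ merely shift $c$ and the unrestricted parameters $\Omega_\nu$. We absorb this shift into $H_\nu$ throughout Sec.~\ref{sec:cycles}.

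\section{Quantum Trajectories}
\label{sec:traj}

A record $\omega$ of duration $t$ lists the times $t_1\le\dots\le t_n$ of the counts and their detectors $l_1,\dots,l_n$. Its Kraus operator is
\begin{equation}
K_\omega=e^{(t-t_n)G}C_{l_n}\cdots e^{(t_2-t_1)G}C_{l_1}e^{t_1G}.
\end{equation}
We write $\int d\omega$ for the sum over $n$ and detectors together with the integral over times, so that $\int d\omega\,K_\omega^\dag K_\omega=1$. From a unit vector $\psi$, the record has probability density $\|K_\omega\psi\|^2$, and the conditional state $\psi_t$ is $K_\omega\psi$ normalized. Averages over records are denoted by $\Ex$. Since $\|K_\omega\|$ grows at most geometrically with $n$, the record integrals below are continuous in the initial state and in $\epsilon$, by dominated convergence.

It is convenient to identify the state $\sum W_{pq}\ket p\ket q$ with the matrix $W$. The operator $X\otimes Y$ then acts as $W\mapsto XWY^T$. Let $\cC$ be the set of complex multiples of unitary matrices. Its nonzero elements are exactly the maximally entangled states, for which the entropy of entanglement $E$ equals $\log_2d$.

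We call the pair \textit{entangling at} $\epsilon$ if, for every pure initial state,
\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T\Ex\,E(\psi_t)\,dt=\log_2d .
\label{eq:def}
\end{equation}
This is a weak notion of convergence. We prove a much stronger one for Ising pairs, and assume only Eq.~(\ref{eq:def}) in the converse.

\section{Entangled-state Cycles}
\label{sec:cycles}

\begin{result}
\label{res:1}
For any Ising pair and any $0<\epsilon\le1$ there are constants $c_0,\lambda>0$, and a maximally entangled state $\phi_\omega$ determined by the record alone, such that for every initial density operator the conditional state $\rho_\omega$ obeys
\begin{equation}
\Ex\left[1-\bra{\phi_\omega}\rho_\omega\ket{\phi_\omega}\right]\le c_0e^{-\lambda t}.
\label{eq:main}
\end{equation}
From every pure initial state, $E(\psi_t)\to m$ with probability one. The constants may be held fixed as $\epsilon$ varies in a neighborhood of any given value.
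\end{result}

We first find a set of maximally entangled states that trajectories cannot leave. We then show that every trajectory approaches it.

\subsection{The Phase Space of the Cycle}

Call a real combination $v=\sum_jv_j\gamma_j$ a \textit{vector}. Since $v^2=\sum_jv_j^2$, every vector lies in $\cC$. Transposition, and conjugation by a nonzero vector, map vectors to vectors. Let $\cN_0\subset\cC$ be the closure of the set of complex multiples of products of vectors. We claim that
\begin{equation}
K_\omega\,\cN_0\subset\cN_0\quad\text{for every record.}
\label{eq:inv}
\end{equation}

If $W$ is a product of nonzero vectors, then $\gamma_1W=Wv$ for some vector $v$. For real $x$ and $y$, therefore,
\begin{equation}
x\gamma_1W+yW\gamma_1=W(xv+y\gamma_1)\in\cN_0 .
\label{eq:key}
\end{equation}
This covers both jumps when $\alpha_\nu=0$. When $m=1$, $\cN_0$ consists of the complex multiples of $SU(2)$. For $W\in SU(2)$, the matrices $iC_1W$ and $iC_2W$ are real combinations of $SU(2)$ matrices, and any such combination is a real multiple of an $SU(2)$ matrix. So the jumps preserve $\cN_0$ for all $\alpha_\nu$.

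For the evolution between jumps, note that
\begin{align}
e^{\tau S_1}W&=\gamma_1(\cosh\tau\,\gamma_1W+\sinh\tau\,W\gamma_1),\nonumber\\
e^{\theta\gamma_j\gamma_{j+1}}&=\gamma_j(\cos\theta\,\gamma_j+\sin\theta\,\gamma_{j+1}).
\end{align}
The first lies in $\cN_0$ by Eq.~(\ref{eq:key}), and the second is a product of vectors. Each term of Eq.~(\ref{eq:Gising}) thus generates a flow preserving $\cN_0$. By the Trotter formula so does $G$, which proves Eq.~(\ref{eq:inv}).

Motion within $\cN_0$ generalizes the cycle of Ref.~\cite{Gu}: the state changes at each count and remains maximally entangled. The $d^2$ normalized Pauli strings $W_\mu$ belong to $\cN_0$, and they form an orthonormal basis of the two-node state space.

\subsection{Bursts of Quantum Jumps}
\label{sec:burst}

Following Ref.~\cite{Maassen}, call a two-dimensional subspace a \textit{dark plane} if every $K_\omega^\dag K_\omega$, compressed to it, is a multiple of the identity. We show that there is none.

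Let $\cV$ be the real span of all $K_\omega^\dag K_\omega$, over all durations. It contains $1$. It is invariant under $M\mapsto C_1^\dag MC_1$ and $M\mapsto e^{tG^\dag}Me^{tG}$, and hence under $M\mapsto G^\dag M+MG$. The operator $C_1$ is normal, and
\begin{equation}
C_1^\dag C_1={\rm const}-4sg_1g_2S_1 .
\end{equation}
Powers of a unitary matrix return arbitrarily close to the identity, so along a subsequence
\begin{equation}
C_1^n/\|C_1\|^n\to P_1^- .
\label{eq:burst}
\end{equation}
A burst of counts therefore acts as a projection. Writing $\Pi_j^\pm M=P_j^\pm MP_j^\pm$, we conclude that $\Pi_1^-$ preserves $\cV$.

\subsubsection{Passing along one bond}

Fix $j<2m$. The projectors $P_j^\pm$ divide any operator into four blocks. Suppose a real space $\mathcal W$ of Hermitian operators is invariant under $\Pi=\Pi_j^+$ or $\Pi_j^-$, and under a map
\begin{equation}
\cA=i[B_j,\cdot\,]+\cA',
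\end{equation}
where $\cA'$ preserves each block. Since $B_j$ exchanges the eigenspaces of $S_j$, for $M=\Pi M$ we have
\begin{equation}
\Pi\cA M=\cA'M,\qquad \Pi\cA(1-\Pi)\cA M=-\{B_j^2,M\}.
\label{eq:step}
\end{equation}
So $\Pi\mathcal W$ is invariant under $\cA'$. By Eq.~(\ref{eq:Bsq}) and $J_{1j}J_{2j}\ne0$, it is also invariant under $\mathcal T=\{S_{j+1},\cdot\,\}$. It is then invariant under both of the maps $\Pi_{j+1}^\pm=(\mathcal T^2\pm2\mathcal T)/8$.

\subsubsection{Passing along the chain}

Apply this step with $j=1$, $\mathcal W=\cV$, $\Pi=\Pi_1^-$, and $\cA M=G^\dag M+MG$. On the selected block, $\cA'$ is a constant plus $i[B_2+\dots+B_{2m},\cdot\,]$. The step therefore applies again with $j=2$ and either sign, and so on up to $j=2m-1$. Starting from $1\in\cV$, we obtain
\begin{equation}
Q=P_1^-P_2^\pm\cdots P_{2m}^\pm\in\cV
\end{equation}
for every choice of signs. Every nonempty product of distinct $S_1,\dots,S_{2m}$ is traceless, so each $Q$ has rank $d^2/2^{2m}=1$.

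The operators $e^{tG^\dag}Qe^{tG}$ also lie in $\cV$ and have rank one. Such an operator compresses to a multiple of the identity on a plane only if it annihilates the plane. Summing over signs, any $\psi$ in a dark plane obeys $P_1^-e^{tG}\psi=0$ for all $t\ge0$.

This says that $S_1=1$ throughout the evolution, so that $e^{tG}\psi=e^{(c+\chi)t}e^{-iHt}\psi$. In terms of the matrix $W$ of $\psi$, the condition becomes
\begin{equation}
\gamma^{(1)}(t)\,W=W\,[\gamma^{(2)}(t)]^T\qquad(t\ge0).
\end{equation}
Both families of operators are irreducible, so by Schur's lemma the solutions span at most one dimension. Thus no dark plane exists. The argument used only Detector 1 and includes $\epsilon=1$.

\subsection{Approach to the Cycle}

We use the contraction of areas, as in Ref.~\cite{Benoist}. Let $\|u\wedge v\|^2=\|u\|^2\|v\|^2-|\mean{u|v}|^2$, and define
\begin{equation}
F(t)=\max_{u,v}\int d\omega\,\|K_\omega u\wedge K_\omega v\|,
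\end{equation}
with $u,v$ orthonormal and $\omega$ of duration $t$. Splitting the record in two gives $F(t+t')\le F(t)F(t')$. Also,
\begin{equation}
\|Ku\wedge Kv\|\le(\|Ku\|^2+\|Kv\|^2)/2,
\end{equation}
with equality only if $K^\dag K$ compresses to a multiple of the identity on the plane of $u$ and $v$. Hence $F(t)\le1$.

If $F(t)=1$, some plane satisfies the dark condition for almost all records of duration $t$, and by continuity for all of them. The planes with this property form a compact set. The sets decrease with $t$, as one sees by integrating over the later part of the record. If $F(t)=1$ for all $t$, they have a common member, which is a dark plane. We have excluded this, so $F(t_0)<1$ for some $t_0$. Therefore $F$ decays exponentially. The decay is locally uniform in $\epsilon$ because $F(t_0)$ is continuous.

Now let $W_*$ be a Pauli basis state that maximizes $\|K_\omega W_\mu\|$, and let $\phi_\omega$ be $K_\omega W_*$ normalized. (If $K_\omega=0$, take any maximally entangled state.) It depends only on the record, and it is maximally entangled by Eq.~(\ref{eq:inv}). For any unit vector $\psi$,
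\begin{equation}
d^2\|K_\omega W_*\|^2\ge{\rm Tr}\,K_\omega^\dag K_\omega\ge\|K_\omega\psi\|^2 .
\end{equation}
It follows that
\begin{align}
\sqrt{1-|\mean{\phi_\omega|\psi_t}|^2}&=\frac{\|K_\omega\psi\wedge K_\omega W_*\|}{\|K_\omega\psi\|\,\|K_\omega W_*\|}\le d\,D_t,\nonumber\\
D_t&\equiv\sum_\mu\frac{\|K_\omega\psi\wedge K_\omega W_\mu\|}{\|K_\omega\psi\|^2}.
\end{align}
Averaging with the density $\|K_\omega\psi\|^2$ gives $\Ex D_t\le d^2F(t)$. The left side of Eq.~(\ref{eq:main}) is thus at most $d^3F(t)$. It is linear in the initial density operator, so the bound extends to mixed states.

Finally, $F\le1$ makes $D_t$ a nonnegative supermartingale. Its mean tends to zero, so $D_t\to0$ with probability one. This completes the proof of Result~\ref{res:1}.

\subsection{Unrecorded Loss}

Suppose now that Detector 2 is absent and that Detector 1 has efficiency $\eta$. Let $\rho_t$ be the state conditioned on the counts actually registered, and let $E_F$ be the entanglement of formation \cite{Bennett}.

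\begin{result}
\label{res:2}
Take any Ising pair and any initial state.

(a) For all $0<\epsilon<1$ and $0<\eta\le1$,
\begin{equation}
\liminf_{t\to\infty}\Ex\,E_F(\rho_t)>0 .
\end{equation}

(b) Let $\delta=1-\epsilon\eta$ be small. At any time $t\ge\lambda^{-1}\ln(1/\delta)$, one record-dependent unitary on node 2 produces $m$ standard Bell pairs with mean infidelity $O(\delta\ln(1/\delta))$, uniformly in $t$.
\end{result}

\subsubsection{Arbitrary loss}

The jump operators are normal, so the unconditional state obeys
\begin{equation}
\frac{d}{dt}{\rm Tr}\rho^2=-\sum_l\|[C_l,\rho]\|_2^2 .
\end{equation}
On a limiting orbit the purity is constant. For $\epsilon<1$ the state there commutes with $R_1$ and $R_2$ at all times and evolves under $H$ alone. It then commutes with all the operators (\ref{eq:gt}). Hence the unconditional state tends to $1/d^2$.

By convexity, discarding all but the last interval $\tau$ of the record cannot increase $\Ex E_F$. Since $E_F$ is continuous and positive on entangled states, it is enough to find one record of duration $\tau$ that turns $1/d^2$ into an entangled state. Nearby records, which have positive probability, then do the same.

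Take a long burst at each end of the interval, with no registered count in between. With $P=P_1^-$, Eq.~(\ref{eq:burst}) shows that the resulting state can be made arbitrarily close to the normalization of $Pe^{\tau\cL_0}(P)P$, where
\begin{equation}
\cL_0\rho=G\rho+\rho G^\dag+C_2\rho C_2^\dag+(1-\eta)C_1\rho C_1^\dag .
\end{equation}
Write $\cL_0=-i[B_1,\cdot\,]+\cL'$. The map $\cL'$ preserves the four blocks of $S_1$, and $\cL'P=c'P$ for a constant $c'$. As in Eq.~(\ref{eq:step}),
\begin{equation}
Pe^{\tau\cL_0}(P)P=(e^{c'\tau}-\tau^2B_1^2)P+O(\tau^3).
\end{equation}
By Eq.~(\ref{eq:Bsq}), the normalized state has
\begin{equation}
\mean{S_1}=-1,\qquad\mean{S_2}=-2J_{11}J_{21}\tau^2+O(\tau^3).
\end{equation}
On each node $\mean{\gamma_1}^2+\mean{\gamma_2}^2\le1$. The Cauchy--Schwarz inequality then gives $|\mean{S_1}|+|\mean{S_2}|\le1$ for every separable state. Our state violates this for small $\tau$, which proves (a).

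\subsubsection{Small loss}

Compute $\phi_\omega$ from the last interval $T$ of the record, as though no photon had been missed. Missed photons occur at a rate at most $\|C_2\|^2+(1-\eta)\|C_1\|^2=O(\delta)$, so histories containing one have probability $O(\delta T)$. The remaining histories have Kraus operators $\eta^{n/2}K_\omega$. By Eq.~(\ref{eq:main}) they contribute at most $c_0e^{-\lambda T}$ to the mean infidelity, with constants uniform near $\epsilon=1$.

Choose $T=\lambda^{-1}\ln(1/\delta)$. A unitary on node 2 maps $\phi_\omega$ to any chosen maximally entangled state, and (b) follows. Detector 1 sits at the output of node 2, so no classical message between the nodes is needed.

\section{Necessity of the Ising Form}
\label{sec:converse}

We return to arbitrary $d$, $H_\nu$, and $R_\nu$, with both detectors ideal.

\begin{result}
\label{res:3}
There is a finite set of transmissions, depending only on the eigenvalues of $R_1$ and $R_2$, such that a pair entangling at any other $\epsilon$ is an Ising pair.
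\end{result}

Put $a=R_1$, $h=H_1$, $b=R_2^T$, and $k=H_2^T$. In matrix notation, $a$ and $h$ act from the left and $b$ and $k$ from the right. Let $a_p$ and $b_q$ be the eigenvalues of $a$ and $b$. We exclude $s=1$, any $s$ with $sa_p=b_q\neq0$, and any $s$ at which two nonidentical polynomials of the form
\begin{equation}
(sa_p-b_q)^*(sa_{p'}-b_{q'})
\label{eq:poly}
\end{equation}
take the same value. This removes finitely many values. Assume that the pair is entangling at one of the others.

\subsection{An Invariant Set}

A subspace of node $\nu$ invariant under $H_\nu$, $R_\nu$, and $R_\nu^\dag$ confines every trajectory that starts in it. A proper such subspace would bound $E$ by $\log_2(d-1)$. Hence each node is \textit{irreducible}: only scalars commute with $a,a^\dag,h$, and likewise with $b,b^\dag,k$. In particular, $a$ and $b$ are not scalars.

Next consider the continuous function
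\begin{equation}
f_T(\psi)=\int_0^T\Ex\,[\log_2d-E(\psi_t)]\,dt\ge0 .
\end{equation}
The Markov property gives $f_{nT}\ge n\min f_T$, so Eq.~(\ref{eq:def}) forces $\min f_T=0$. The zero sets are compact and decrease with $T$, so they share a point. By continuity in the record, that point belongs to
\begin{equation}
\cN=\{W:\ K_\omega W\in\cC\text{ for all }\omega\}.
\end{equation}
Thus $\cN\ne\{0\}$. The set $\cN\subset\cC$ is closed, and it is invariant under scalars, $C_1$, $C_2$, and $e^{tG}$ for $t\ge0$. Changing the basis of node 1, we may assume that the identity matrix lies in $\cN$. Invariance under $C_2$ then shows that $a$ is a nonzero multiple of a unitary.

\subsection{Separating the Nodes}

\subsubsection{The coupling operators}

We first show that $b$ is diagonalizable. Otherwise there are $v\neq0$ and $v'$ with $bv=\beta v$ and $bv'=\beta v'+v$. The matrices $W_n=(C_1/\sqrt2)^n\,1$, which lie in $\cC$, satisfy
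\begin{align}
W_nv&=(sa-\beta)^nv,\nonumber\\
W_nv'&=(sa-\beta)^n\left[v'-n(sa-\beta)^{-1}v\right],
\end{align}
where $sa-\beta$ is invertible by our choice of $s$. Decomposing along the orthogonal eigenspaces of $a$ gives $\|W_nv'\|/\|W_nv\|\to\infty$. But this ratio is fixed for multiples of unitaries, a contradiction.

Let $\cO$ be the complex span of the operators $K_\omega^\dag OK_\omega$, with $O$ traceless and acting on node 1. Then $\cN$ is the set of states on which every element of $\cO$ has zero expectation. The space $\cO$ is invariant under $O\mapsto C_1^\dag OC_1/2$, a diagonalizable map with eigenvalues (\ref{eq:poly}). The three maps
\begin{equation}
O\mapsto R_1^\dag OR_1,\quad R_1^\dag OR_2+R_2^\dag OR_1,\quad R_2^\dag OR_2
\end{equation}
are diagonal in the same decomposition. Up to sign, their eigenvalues are the coefficients of the polynomials (\ref{eq:poly}).

By our choice of $s$, the value of such a polynomial determines its coefficients. Each of the three maps is therefore a polynomial in $O\mapsto C_1^\dag OC_1$, and preserves $\cO$. Consequently
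\begin{equation}
(xR_1+yR_2)\,\cN\subset\cN\qquad\text{for all real }x,y .
\label{eq:xy}
\end{equation}
In particular, $b$ is also a multiple of a unitary. From now on $a$ and $b$ denote these unitaries, with positive factors removed.

A unitary that preserves the closed set $\cN$ has an inverse that does so too, by recurrence of its powers. Equation (\ref{eq:xy}) then gives invariance under $1+xR_2^\dag R_1$, and hence under $\exp(xR_2^\dag R_1)$, for all real $x$. The terms $R_\nu^\dag R_\nu$ in Eq.~(\ref{eq:G}) are scalars. By the Trotter formula, $\cN$ is therefore invariant under $e^{-it(H_1+H_2)}$ for all real $t$.

\subsubsection{The Hamiltonians}

Let $\cG_1$ be the closed group generated by the phases and the unitaries $a(t)=e^{iht}ae^{-iht}$. It preserves $\cN$ under left multiplication. We claim that it contains $e^{iht}$.

Let $\mathfrak g$ be the real space of Hermitian generators of $\cG_1$. For $u\in\cG_1$, the curve $e^{iht}ue^{-iht}u^\dag$ lies in $\cG_1$, so $h-uhu^\dag\in\mathfrak g$. Write $h=h'+h''$, with $h'\in\mathfrak g$ and $h''$ orthogonal to $\mathfrak g$ in the trace inner product. Then $h''-uh''u^\dag$ lies both in $\mathfrak g$ and in its complement, so it vanishes. Thus $h''$ commutes with $a$ and $h'$, and hence with $h$. By irreducibility it is a scalar, which proves the claim.

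It follows that the $a(t)$ generate all $d\times d$ matrices. The same reasoning gives a group $\cG_2$, containing $b$ and $e^{ikt}$, that preserves $\cN$ from the right. Let $\cX$ be the conjugacy class of $a$ in $\cG_1$ and $\cY$ that of $b$ in $\cG_2$. Conjugating Eq.~(\ref{eq:xy}) by the two groups shows that $\cN$ is invariant under
\begin{equation}
W\mapsto xXW+yWY,\qquad X\in\cX,\ Y\in\cY .
\label{eq:XY}
\end{equation}

\subsection{Clifford Relations}

Taking $W=1$ in Eq.~(\ref{eq:XY}) gives $X+Y\in\cC$. Hence
\begin{equation}
XY^\dag+YX^\dag=X^\dag Y+Y^\dag X=c_{XY},
\label{eq:mixed}
\end{equation}
where $c_{XY}$ is a scalar. For $X,X'\in\cX$, two applications of this relation give
\[
XX'^\dag Y=c_{X'Y}X-c_{XY}X'+YX^\dag X'.
\]
Symmetrizing in $X$ and $X'$, we find
\begin{equation}
(XX'^\dag+X'X^\dag)\,Y=Y\,(X^\dag X'+X'^\dag X).
\label{eq:inter}
\end{equation}

The two bracketed operators are in fact equal. To see this, fix $Y$ and define $T_XW=XWY^\dag$. By Eq.~(\ref{eq:XY}), $\cN$ is invariant under $1+xT_X$ and under $1+xT_X^{-1}=T_X^{-1}(T_X+x)$. It is therefore invariant under the one-parameter groups generated by $T_X$, by $T_{X'}^{-1}$, and by their commutator. That commutator is left multiplication by
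\begin{equation}
N=XX'^\dag-X'^\dag X .
\end{equation}
So $e^{xN}\in\cC$ for all real $x$, and $N+N^\dag$ is a scalar. It is traceless, hence zero, which is the asserted equality.

Equation (\ref{eq:inter}) now says that $XX'^\dag+X'X^\dag$ commutes with all of $\cY$, so it is a scalar. The real span $\cU$ of $\cX$ thus carries an inner product with
\begin{equation}
UU'^\dag+U'U^\dag=2(U,U')\qquad(U,U'\in\cU).
\label{eq:HR}
\end{equation}
These are the Hurwitz--Radon relations. The space $\cU$ is also invariant under conjugation by $\cG_1$. Transposition exchanges the roles of the nodes, so the same holds for $\cY$.

\subsection{The Exceptional Role of Qubits}

We next show that $a^2$ is a scalar unless $d=2$. For $X\in\cX$ and $U\in\cU$, Eq.~(\ref{eq:HR}) gives
\[
XU^\dag X=2(X,U)X-U\in\cU .
\]
Conjugating by $X$ gives $X^2U^\dag\in\cU$. Hence $X^2\cU^\dag=\cU$ for every $X\in\cX$, and so
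\begin{equation}
Z\,\cU=\cU,\qquad Z=a(t)^2a^{-2}.
\end{equation}
Suppose that $a^2$ is not a scalar. Then it does not commute with $h$. For small $t\neq0$, $Z$ is close to $1$, differs from $1$, and has unit determinant, so it is not a scalar.

The space $\mathbb D=\cU a^\dag$ contains $1$, obeys Eq.~(\ref{eq:HR}), and satisfies $Z\mathbb D=\mathbb D$. Its elements orthogonal to $1$ are anti-Hermitian, and two of them anticommute exactly when they are orthogonal. Since $Z\in\mathbb D$, we may write $Z=x+yI$, with $x,y$ real, $y\ne0$, $I\perp1$, and $I^2=-1$. Then $I\mathbb D=\mathbb D$.

If $\mathbb D$ contains a unit element $e\perp1,I$, it also contains $Ie$. An element orthogonal to $1,I,e,Ie$ would both commute and anticommute with $Ie$, so it vanishes. Thus $\mathbb D$ is a real algebra, isomorphic to the complex numbers or the quaternions. Being spanned by $\cU\cU^\dag$, it is invariant under conjugation by $\cG_1$.

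In the complex case, conjugation by $e^{iht}$ fixes $I$ by continuity, and $aIa^\dag=\pm I$. The plus sign makes $I$, and so $Z$, a scalar. With the minus sign, write $a(t)=ua$ with $u$ a unit of $\mathbb D$. Then $a(t)^2=uu^{-1}a^2=a^2$, so $Z=1$. Both are contradictions.

In the quaternionic case, conjugation by $a$ is an automorphism of $\mathbb D$, and all such automorphisms are inner. So $a=ua'$, where $u$ is a unit of $\mathbb D$ and $a'$ commutes with $\mathbb D$. The only elements of $\cU=\mathbb Da'$ that commute with $\mathbb D$ are the real multiples of $a'$. By continuity, conjugation by $e^{iht}$ fixes $a'$. Since $a'$ also commutes with $a$, it is a scalar. The quaternions $\mathbb D$ then generate all complex $d\times d$ matrices, which forces $d=2$.

The same argument applies to $b$.

\subsection{Identification of the Nodes}

\subsubsection{Dimension $d>2$}

Both $a^2$ and $b^2$ are scalars. Choose the common phase so that $a$ is Hermitian, and write $b=e^{i\varphi}b_0$ with $b_0$ Hermitian. By Eq.~(\ref{eq:mixed}), $e^{-i\varphi}Xb_0+e^{i\varphi}b_0X$ is a scalar. Conjugating by $X$ and subtracting gives $\sin\varphi\,[X,b_0]=0$ for all $X\in\cX$. Since $b_0$ is not a scalar, $\sin\varphi=0$, and $b$ is Hermitian too.

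The real span of the $a(t)$ consists of Hermitian operators with scalar anticommutators. On it, $i[h,\cdot\,]$ is antisymmetric and has $a$ as a cyclic vector. Gram--Schmidt orthogonalization of the successive commutators gives anticommuting Hermitian unitaries $\gamma_1=a,\gamma_2,\dots,\gamma_n$ with
\begin{equation}
i[h,\gamma_j]=2J_j\gamma_{j+1}-2J_{j-1}\gamma_{j-1},
\end{equation}
where $J_0=J_n=0$ and the other $J_j$ are nonzero.

The $\gamma_j$ generate all matrices, so $h-\sum_jJ_j\,i\gamma_j\gamma_{j+1}$, which commutes with them, is a scalar. An irreducible representation of $n$ Clifford generators has $d=2^m$, with $n=2m$ or $2m+1$. It is unitarily equivalent to Eq.~(\ref{eq:JW}), up to a sign of $\gamma_{2m+1}$ that can be absorbed into $J_{2m}$. This is the form (\ref{eq:chain}), and node 2 is treated in the same way.

\subsubsection{Dimension $d=2$}

Choose the common phase so that $a\in iSU(2)$, and write $b=e^{i\varphi}b_0$ with $b_0\in iSU(2)$. For $u=Xb_0^\dag\in SU(2)$, Eq.~(\ref{eq:mixed}) gives $\sin\varphi\,(u-u^\dag)=0$. The elements of $\cX$ do not all commute, so $u\ne\pm1$ for some $X$, and $\sin\varphi=0$.

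Each $R_\nu$ is thus a real multiple of an element of $iSU(2)$, which a local rotation brings to the form $g_\nu\sigma^x+i\alpha_\nu$. A further rotation about $x$ removes the $\sigma^y$ part of $H_\nu$. Irreducibility requires $g_\nu\neq0$ and $\Delta_{\nu1}\ne0$. This is Eq.~(\ref{eq:ising}) with $m=1$, and Result~\ref{res:3} is proved.

\section{Discussion and Conclusions}
\label{sec:disc}

Results \ref{res:1} and \ref{res:3} divide all cascaded pairs of equal finite dimension into two classes. An Ising pair reaches maximal entanglement from every initial state, exponentially fast and at every transmission. Any other pair fails to do so, even in the time-averaged sense, at all but finitely many transmissions. For qutrits, for example, every choice of Hamiltonians and couplings belongs to the second class.

The exceptional set cannot be dropped altogether. At $\epsilon=1$, adding the same nonzero real constant to two Hermitian couplings changes neither $C_1$ nor $G$, although it destroys the form (\ref{eq:ising}). We have not determined whether exceptions occur with $\epsilon<1$.

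The classification shows which features of the original cycle matter. Equal upward and downward transition rates within each node are essential, because they make $R_\nu$ proportional to a unitary. Equal coupling strengths at the two nodes are not. The dependence on the initial state in Ref.~\cite{Gu} arises because each $\sigma^x$ is conserved, and any nonzero detunings remove it. They also make the effect of a lost photon visible in later counts at Detector 1, which is why entanglement survives in Result~\ref{res:2}.

The entanglement is contextual to the greatest possible degree. For $\alpha_\nu=0$ the jump operators are Hermitian sums of local terms, and the Hamiltonian is local. The master equation is then an average over local unitaries driven by classical white noise, and in that unraveling a product state remains a product forever. Photon counting on the same master equation yields $m$ ebits. The minimum and maximum over unravelings, proposed as measures at the end of Ref.~\cite{Gu}, are therefore $0$ and $m$ at long times for a product initial state. There is no conflict with Ref.~\cite{PC1}, which concerns the unconditional state.

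Our proof gives a positive rate $\lambda$ but does not estimate its dependence on $m$. We therefore claim no advantage in speed over the adaptive circuits of Ref.~\cite{PC2}, or in loss scaling over the gate-based protocol of Ref.~\cite{Yao}. The gain is that maximal entanglement of any number of qubits needs only one link, passive counting, and two unmatched chains, and that in this setting essentially nothing else achieves it. Estimating $\lambda$, and extending the converse to several links, remain open.

\begin{thebibliography}{99}
\bibitem{Nha} H. Nha and H. J. Carmichael, Phys. Rev. Lett. \textbf{93}, 120408 (2004).
\bibitem{Gu} M. Gu, S. Parkins, and H. J. Carmichael, \textit{Entangled-state cycles from conditional quantum evolution}, arXiv:quant-ph/0602083.
\bibitem{Clark} S. Clark, A. Peng, M. Gu, and S. Parkins, Phys. Rev. Lett. \textbf{91}, 177901 (2003).
\bibitem{Chia} A. Chia and A. S. Parkins, \textit{Entangled-state cycles of atomic collective-spin states}, arXiv:0705.3506.
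\bibitem{Groiseau} C. Groiseau, S. J. Masson, and S. Parkins, \textit{Generation of spin cat states in an engineered Dicke model}, arXiv:2108.07415.
\bibitem{Zhang} X. H. H. Zhang and H. U. Baranger, \textit{Heralded Bell state of dissipative qubits using classical light in a waveguide}, arXiv:1809.00685.
\bibitem{Zhan} H. Zhan and H. Tan, \textit{Long-time Bell states of waveguide-mediated qubits via continuous measurement}, arXiv:2110.05309.
\bibitem{Carvalho} A. R. R. Carvalho and M. F. Santos, \textit{Distant entanglement protected through artificially increased local temperature}, arXiv:1101.2688.
\bibitem{PC1} A. Pocklington and A. A. Clerk, \textit{Universal time-entanglement trade-off in open quantum systems}, arXiv:2404.03625.
\bibitem{PC2} A. Pocklington and A. A. Clerk, \textit{Accelerating dissipative state preparation with adaptive open quantum dynamics}, arXiv:2409.06012.
\bibitem{Yao} M. Yao and A. A. Clerk, \textit{Floquet reservoir engineering for remote logical entanglement}, arXiv:2607.21360.
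\bibitem{Pan} H. Pan, H. Shapourian, and C.-M. Jian, \textit{Topological modes in monitored quantum dynamics}, arXiv:2411.04191.
\bibitem{Xiao} Z. Xiao and K. Kawabata, \textit{Symmetry and topology of monitored quantum dynamics}, arXiv:2412.06133.
\bibitem{Hill} S. Hill and W. K. Wootters, Phys. Rev. Lett. \textbf{78}, 5022 (1997).
\bibitem{Maassen} H. Maassen and B. K\"ummerer, IMS Lecture Notes Monogr. Ser. \textbf{48}, 252 (2006).
\bibitem{Benoist} T. Benoist, M. Fraas, Y. Pautrat, and C. Pellegrini, Probab. Theory Relat. Fields \textbf{174}, 307 (2019).
\bibitem{Bompais} M. Bompais, N. H. Amini, J. P. Garrahan, and M. Gu\c{t}\u{a}, \textit{The rate of purification of quantum trajectories}, arXiv:2601.14023.
\bibitem{Bennett} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996).
\end{thebibliography}

\end{document}
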